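\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\smallskip{\bf Proof.}}{\hfill$\Box$\medskip}
\newenvironment{aside}[1]{\medskip\refstepcounter{theorem}{\bf #1 \thetheorem.}}{\medskip}

\newcommand{\bk}{{\bf k}}
\newcommand{\bn}{{\bf n}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\Ug}{U_q\mathfrak{g}}
\newcommand{\Uk}{U_q\mathfrak{k}}
\newcommand{\Pol}{{\rm Pol}(\mathfrak{p}^-)_q}
\newcommand{\Cq}{C(\overline{\mathbb D})_q}
\newcommand{\tr}{{\rm tr}}

\title{\bf ON BOUNDED FUNCTIONS IN QUANTUM SYMMETRIC DOMAINS: CONVERGENCE OF THE BEREZIN $*$-PRODUCT}
\author{Claude}
\date{Autonomous unpublished manuscript}

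\begin{document}
\maketitle

Let $0<q<1$, and let $\mathbb D$ be an irreducible bounded symmetric domain of rank $r$ with root multiplicity $a$. Put $s_0=q^{(r-1)a}$.

Shklyarov, Sinel'shchikov and Vaksman \cite[theorem 8.4]{SSV1} wrote the Berezin $*$-product of two polynomials in the quantum disc as a formal series in $t=q^{4\alpha}$ with q-bidifferential coefficients. In \cite{SSV2} this series is an asymptotic expansion in the space of distributions, and \cite{SZ1} extends the underlying expansion of the Berezin transform to the quantum ball. We prove that for every $\mathbb D$ the $*$-product converges in the operator norm on all bounded functions, and we find the exact set of parameters for which this happens. Our parameter is $s=q^{2\lambda}$. In the disc $\lambda=2\alpha+1$, so that $s=q^2t$.

Section 1 collects the facts we need about quantum domains. Section 2 introduces a convolution of operators in the Fock space and expresses the invariant scalar products through it.

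Section 3 shows that for $0<s<s_0$ every bounded function is the covariant symbol of a bounded operator, with sharp bounds for the norm (proposition \ref{symbol}). Section 4 shows that every bounded operator in a weighted Bergman space is a Toeplitz-Bergman operator with a unique bounded symbol (proposition \ref{toeplitz}).

In section 5 we prove that the bounded functions form an algebra under the $*$-product if and only if $|s|<s_0$. An explicit norm convergent expansion of the product in q-differential operators is found in section 6, which ends with the main result (theorem \ref{main}) and its specialization to the disc.

The background is that of \cite{SV1,SV2,V}. As usual, $(x;q^2)_n=\prod_{j=0}^{n-1}(1-xq^{2j})$.

\section{Polynomials and bounded functions}

Let $\mathfrak g=\mathfrak p^-\oplus\mathfrak k\oplus\mathfrak p^+$ be the simple complex Lie algebra attached to $\mathbb D$, $\gamma_1$ its noncompact simple root, and $\rho$ the half sum of positive roots. The root $\gamma_1$ is long, and we normalize $(\gamma_1,\gamma_1)=2$. The generator $K_j$ of $\Ug$ multiplies a vector of weight $\mu$ by $q^{(\alpha_j,\mu)}$, while $E_j$, $F_j$ act in tensor products as
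$$E_j\otimes1+K_j\otimes E_j,\qquad F_j\otimes K_j^{-1}+1\otimes F_j.$$
The generators which correspond to $\gamma_1$ are written $E$, $F$, $K$. Omitting $E$ and $F$, one gets the subalgebra $\Uk$. The involution is given by $K_j^*=K_j$, $E^*=-KF$, and $E_j^*=K_jF_j$ for the compact simple roots.

We take the following four facts from \cite{SV1}, \cite{SV2}, \cite[chapter 3]{V}.

\smallskip
(a) The algebra $P={\mathbb C}[\mathfrak p^-]_q=\bigoplus_{n\ge0}P_n$ of holomorphic polynomials is a $\Ug$-module algebra generated by $P_1$. It is dual to a generalized Verma module, so only the constants are annihilated by all $F_j$. The $\Uk$-module $P_1$ is simple and has the weights of $\mathfrak p^+$. Its lowest weight vector $z$ has weight $\gamma_1$ and is normalized by $Fz=q^{1/2}$.

(b) The $\Uk$-module $P$ has the same character as the symmetric algebra of $\mathfrak p^+$. Thus one has the Hua-Schmid decomposition $P_n=\bigoplus_{|\bk|=n}P_\bk$ over the partitions $\bk=(k_1\ge\ldots\ge k_r\ge0)$, where $P_\bk$ is simple with lowest weight $\sum k_i\gamma_i$. Here $\gamma_i$ are the strongly orthogonal roots of Harish-Chandra, for which
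$$(\gamma_i,\gamma_j)=2\delta_{ij},\qquad(\rho,\gamma_i)=1+(i-1)a.$$

(c) The $*$-algebra of polynomials $\Pol$ is spanned by $\varphi\psi^*$, $\varphi,\psi\in P$. It acts faithfully by bounded operators in the Fock space $H$, the completion of $P$ in a $\Uk$-invariant scalar product with $(1,1)=1$. An element $\varphi\in P$ acts as the left multiplication $L_\varphi$. The commutation relations are given by the universal R-matrix. For $z^*$ only two of its terms contribute, and one has
\begin{equation}\label{comm}
z^*\psi=(K\psi)z^*+\partial\psi,\qquad\psi\in P,\qquad\partial=q^{-1/2}(1-q^2)KF.
\end{equation}
In particular, $L_z^*=\partial$ and $\partial(\varphi\psi)=(\partial\varphi)\psi+(K\varphi)\partial\psi$.

(d) For $\lambda\in\mathbb R$ there is a free covariant left $P$-module $P^{(\lambda)}$ with one generator ${\bf1}$, such that $K{\bf1}=q^\lambda{\bf1}$, $F{\bf1}=0$, and $E_j{\bf1}=F_j{\bf1}=(K_j-1){\bf1}=0$ for the compact simple roots.

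\smallskip
We identify a polynomial with its operator in $H$. Everywhere $e$, $e'$ run through a fixed orthonormal basis made of weight vectors of the spaces $P_\bk$, and $|e|$ is the degree of $e$. A {\sl distribution} is an arbitrary matrix in this basis, and distributions converge entrywise. A {\sl finite function} is a matrix with finitely many nonzero entries. The algebra $L_q^\infty$ of {\sl bounded functions} consists of all bounded operators in $H$, as in \cite[section 4]{SSV1}. The algebra $\Cq$ of {\sl continuous functions} is the norm closure of $\Pol$.

Let $R_\varphi$ be the right multiplication by $\varphi$ in $P$, and let $\Pi_n$, $\Pi_\bk$ be the projections onto $P_n$, $P_\bk$. Put
$$f_0=\Pi_0,\qquad Y_s=\sum_{n\ge0}s^n\Pi_n,\quad s\in\mathbb C.$$
In the disc $Y_s=(1-zz^*)^\lambda$.

\begin{lemma}\label{pieri}\hfill
\begin{enumerate}
\item The $\Uk$-module $P_1\otimes P_n$ is generated by $z\otimes P_n$. Hence $P_{n+1}=\Uk\cdot(zP_n)$.
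\item If $P_\bn$ occurs in $P_1P_\bk$ or in $P_\bk P_1$, then $\bn$ is obtained by increasing one part of $\bk$ by $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A submodule which contains $v\otimes P_n$ also contains $E_jv\otimes P_n$ for each compact simple root. This proves the first statement. In the second one, $\sum(n_i-k_i)\gamma_i$ has to be a weight of $P_1$, hence a positive root. Its squared length $2\sum(n_i-k_i)^2$ is at most $2$, so it is one of the $\gamma_i$.
\end{proof}

\begin{lemma}\label{action}
Identify $P^{(\lambda)}$ with $P$ by $\psi{\bf1}\mapsto\psi$, and let $s=q^{2\lambda}$. Then $-E$ and $KF$ act in $P^{(\lambda)}$ as $q^{1/2}(1-q^2)^{-1}N_s$ and $q^{1/2}(1-q^2)^{-1}\partial$ respectively, where
$$N_s=L_z-sR_zK$$
and the last $K$ refers to the action in $P$.
\end{lemma}

\begin{proof}
The statement on $KF$ follows from $F{\bf1}=0$. In $P$ the Leibniz rule gives $[F,N_1]=q^{1/2}(K^{-1}-K)$ and $[F_j,N_1]=0$ for the other $j$. So $E+q^{1/2}(1-q^2)^{-1}N_1$ commutes with all $F_j$. It raises the degree, hence vanishes by (a) and induction on the height of the weight. Next, $E{\bf1}=cz{\bf1}$ by comparison of weights, and an application of $F$ gives $c=-q^{1/2}(1-s)/(1-q^2)$. Now use $E(\psi{\bf1})=(E\psi){\bf1}+(K\psi)E{\bf1}$.
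\end{proof}

Thus a $\Uk$-invariant Hermitian form $\langle\cdot,\cdot\rangle$ on a submodule of $P^{(\lambda)}$ is $\Ug$-invariant if and only if
\begin{equation}\label{inv}
\langle N_s\varphi,\psi\rangle=\langle\varphi,\partial\psi\rangle.
\end{equation}

\section{Convolution and invariant scalar products}

Let $m:P\otimes P\to P$ be the multiplication and $\Delta=m^*$ its adjoint, so that $\Delta\psi=\sum_eR_e^*\psi\otimes e$. Define the convolution of two distributions by
$$X\diamond Z=m(X\otimes Z)\Delta.$$
Each of its matrix elements is a finite sum. The convolution is associative, has the unit $f_0$, and satisfies
\begin{equation}\label{rules}
\begin{gathered}
(X\diamond Z)^*=X^*\diamond Z^*,\qquad Y_u(X\diamond Z)=(Y_uX)\diamond(Y_uZ),\\
(L_\varphi XL_\psi^*)\diamond Z=L_\varphi(X\diamond Z)L_\psi^*.
\end{gathered}
\end{equation}
A distribution $Z$ is called {\sl radial} if it commutes with $\Uk$, that is, $Z=\sum Z_\bk\Pi_\bk$. Writing $Z_e=Z_\bk$ for $e\in P_\bk$, one has in this case
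\begin{equation}\label{kraus}
X\diamond Z=\sum_eZ_eR_eXR_e^*.
\end{equation}
The radial distributions form a complete graded algebra under $\diamond$. Hence the identity operator $I$ has a radial convolution inverse $S$. By (\ref{rules}), $S^*=S$, and $Y_sS$ is the convolution inverse of $Y_s$. Put
$$A_s=I\diamond Y_sS,\qquad\hbox{so that}\qquad A_s\diamond Y_s=I.$$
The restriction of $A_s$ to $P_n$ is a polynomial in $s$ of the form $I+\ldots+s^nS$.

\begin{lemma}\label{intertw}
$A_sL_z=N_sA_s$ for all $s\in\mathbb C$.
\end{lemma}

\begin{proof}
The adjoint of the Leibniz rule for $\partial$ is
\begin{equation}\label{leib}
\Delta L_z=(L_z\otimes I+K\otimes L_z)\Delta.
\end{equation}
Since $Y_sL_z=sL_zY_s$ and $m(I\otimes L_z)=m(R_z\otimes I)$, it gives
$$L_z=(A_s\diamond Y_s)L_z=(A_sL_z+sR_zA_sK)\diamond Y_s.$$
On the other hand, $L_z=(L_zA_s)\diamond Y_s$ by (\ref{rules}). Cancel $Y_s$ and note that $A_s$ commutes with $K$.
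\end{proof}

We recall the standard properties of the braiding $\sigma$ of $\Uk$-modules (see, for example, \cite[chapter 2]{NT}; the Cartan factor is taken with the form of $\mathfrak g$). If $v$ is a lowest weight vector of weight $\mu$ and $v'$ has weight $\mu'$, then $\sigma(v\otimes v')=q^{(\mu,\mu')}v'\otimes v$. Let $\tau_V$ act on each simple submodule of $V$ with lowest weight $\mu$ as $q^{(\mu,\mu-2\rho)/2}$, and write $\tau=\tau_P$. Then in $P\otimes P$
\begin{equation}\label{ribbon}
\sigma^*=\sigma,\qquad\sigma^2=\tau_{P\otimes P}^2(\tau\otimes\tau)^{-2}.
\end{equation}
The second formula is usually stated with $\rho_{\mathfrak k}$ in place of $\rho$. This makes no difference, since $\rho-\rho_{\mathfrak k}$ is orthogonal to the compact roots. By (b),
\begin{equation}\label{tau}
\tau_\bk=q^{\sum_ik_i(k_i-1-(i-1)a)}.
\end{equation}

\begin{lemma}\label{bialg}
$\Delta m=(m\otimes m)(I\otimes\sigma\otimes I)(\Delta\otimes\Delta)$.
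\end{lemma}

\begin{proof}
Equip $P\otimes P$ with the associative product $(m\otimes m)(I\otimes\sigma\otimes I)$. As $\sigma(z\otimes\psi)=K\psi\otimes z$, relation (\ref{leib}) says that $\Delta(\varphi\psi)=\Delta(\varphi)\Delta(\psi)$ for $\varphi=z$. Both sides are morphisms of $\Uk$-modules, so by lemma \ref{pieri} this holds for $\varphi\in P_1$. Finally, $P_1$ generates $P$.
\end{proof}

So $P$ is a braided Hopf algebra with antipode $S$ (compare \cite{G}). The antipode of such an algebra satisfies $Sm=m\sigma(S\otimes S)$, see \cite[section 9.4]{M}.

\begin{proposition}\label{antipode}
One has $S=Y_{-1}\tau$, and the convolution of radial distributions is commutative.
\end{proposition}

\begin{proof}
From $S^2m=m\sigma^2(S^2\otimes S^2)$ and (\ref{ribbon}) we see that $\tau^{-2}S^2$ is an endomorphism of the algebra $P$. It is the identity on $P_1$, where $S=-I$ and $\tau=I$. Hence $S_\bk=\pm\tau_\bk$.

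To find the sign, let $\lambda$ be a negative integer and $s=q^{2\lambda}$. Then $A_s^*=A_s$, and lemma \ref{intertw} gives $\partial A_s=A_sN_s^*$. By lemmas \ref{pieri}, \ref{action} and \ref{intertw}, the space $V=A_sP$ is the $\Ug$-submodule of $P^{(\lambda)}$ generated by ${\bf1}$. Every nonzero submodule contains ${\bf1}$ by (a), so $V$ is simple. Its lowest weight is antidominant and integral, so $\dim V<\infty$.

The Hermitian form $\langle A_s\varphi,A_s\psi\rangle=(A_s\varphi,\psi)$ on $V$ is well defined and satisfies (\ref{inv}). After multiplication by $(-1)^n$ in degree $n$ it becomes invariant for the compact involution, in which $E^*=KF$. A finite dimensional simple module is unitarizable for this involution, and its invariant form is unique up to a factor. Therefore $(-1)^nA_s\ge0$ on $P_n$. Divide by $s^n$ and let $\lambda\to-\infty$ to get $(-1)^nS\ge0$ on $P_n$.

We now have $\tau m=m\sigma(\tau\otimes\tau)$. This means that $mU=m$ for $U=\tau_{P\otimes P}^{-1}\sigma(\tau\otimes\tau)$. The three factors of $U$ commute, so $U=U^*=U^{-1}$ by (\ref{ribbon}). For radial $X$, $Z$ one has $U(X\otimes Z)U=Z\otimes X$ by naturality. Hence $X\diamond Z=mU(X\otimes Z)Um^*=Z\diamond X$.
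\end{proof}

Introduce the notation
$$(s)_\bk=\prod_{i=1}^r(sq^{-(i-1)a};q^2)_{k_i},\qquad d(s)=\prod_{i=1}^r(sq^{-(i-1)a};q^2)_\infty.$$
We call $s\in\mathbb C$ {\sl regular} if $d(s)\ne0$. All zeros of $d$ are positive, and the least one is $s_0$.

\begin{proposition}\label{FK}
$A_s=\sum_\bk(s)_\bk\Pi_\bk$. For regular $s=q^{2\lambda}$, the only invariant Hermitian form on $P^{(\lambda)}$ with $({\bf1},{\bf1})_s=1$ is
$$(\varphi,\psi)_s=(A_s^{-1}\varphi,\psi).$$
\end{proposition}

\begin{proof}
The leading coefficients in lemma \ref{intertw} give $SL_z=-R_zKS$, that is, $R_zK=\tau L_z\tau^{-1}$. Let $\bn\ne0$. By lemma \ref{pieri}, $\Pi_\bn L_z\Pi_\bk\ne0$ for some $\bk$, and $\bn$ arises from $\bk$ by increasing some part $k_i$ by $1$. By lemma \ref{intertw} and (\ref{tau}),
$$(A_s)_\bn=(1-s\tau_\bn/\tau_\bk)(A_s)_\bk=(1-sq^{2k_i-(i-1)a})(A_s)_\bk.$$
The first statement follows by induction. The form $(\cdot,\cdot)_s$ satisfies (\ref{inv}) by lemma \ref{intertw}. Since $A_s$ is invertible, $P_{n+1}=\Uk\cdot N_sP_n$. So (\ref{inv}) determines the form by induction on $n$.
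\end{proof}

\begin{aside}{Remark}
Proposition \ref{FK} is a q-analogue of the formula of Faraut and Kor\'anyi \cite{FK}, and serves here only as a tool. For square matrices it is due to Shklyarov and Zhang \cite[section 5.2]{SZ2}. The factorization $A_s=I\diamond Y_sS$ corresponds to the product formula for the Bergman kernel of the quantum matrix ball \cite{SSV3}. The operator $U$ is Drinfeld's coboundary commutor. For its use with quantum symmetric algebras see \cite{CT}.
\end{aside}

\section{Covariant symbols}

Let $s$ be regular. Each sequence $(sq^{-(i-1)a};q^2)_k$ consists of nonzero numbers and has a nonzero limit, so $A_s$ and $A_s^{-1}$ are bounded. For $\varphi,\psi\in P$ put
$$\widehat\varphi=L_\varphi,\qquad\widehat\psi^*=A_sL_\psi^*A_s^{-1}.$$
The latter is the adjoint of $L_\psi$ with respect to $(\cdot,\cdot)_s$.

Since $(ef_0e'^*)\diamond I=ee'^*$, every distribution has a unique expansion $f=\sum c_{ee'}ee'^*$, where $(c_{ee'})$ is the matrix of $f\diamond S$. Following \cite[proposition 6.6]{SSV1} and \cite{SSV2}, we call $f$ the {\sl covariant symbol} of
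$$Q_sf=\sum c_{ee'}\,\widehat e\;\widehat{e'}^*.$$
Consider the mutually inverse maps
$$\cE_s(X)=X\diamond Y_sS,\qquad\cG_s(X)=X\diamond Y_s$$
of the space of distributions. By (\ref{rules}), $\cE_s(ee'^*)=L_eA_sL_{e'}^*$. Therefore
\begin{equation}\label{Q}
Q_sf=\cE_s(f)A_s^{-1},\qquad Q_s^{-1}X=\cG_s(XA_s).
\end{equation}
Also by (\ref{rules}), for $u\ne0$,
\begin{equation}\label{twist}
\cE_s(Y_uX)=Y_u\cE_{s/u}(X),\qquad\cG_s(Y_uX)=Y_u\cG_{s/u}(X),\qquad\cE_s(Y_u)=Y_uA_{s/u}.
\end{equation}
Write
$$\cE_s=\sum_{n\ge0}(-s)^n\Psi_n,\qquad\cG_s=\sum_{n\ge0}s^n\Phi_n,\qquad d(s)=\sum_{n\ge0}(-s)^nd_n.$$
Here $d_n>0$, and by (\ref{kraus}) and proposition \ref{antipode}
$$\Psi_n(X)=\sum_{|e|=n}\tau_eR_eXR_e^*,\qquad\Phi_n(X)=\sum_{|e|=n}R_eXR_e^*.$$

\begin{lemma}\label{bounds}
The operators $R_e$ are bounded. In the norm of operators on $L_q^\infty$, the series for $\cE_s$ converges absolutely for all $s$, and that for $\cG_s$ converges absolutely for $|s|<s_0$. In these domains
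$$\|\cE_s\|\le d(-|s|),\qquad\|\cG_s\|\le1/d(|s|).$$
Moreover, $\|A_s^{-1}\|\le1/d(|s|)$ for $|s|<s_0$.
\end{lemma}

\begin{proof}
Since $\cE_s(I)=A_s$, the eigenvalue of $\Psi_n(I)$ on $P_\bk$ is the $n$-th elementary symmetric function of the numbers $q^{2j-(i-1)a}$, $0\le j<k_i$, $1\le i\le r$. It does not exceed $d_n$, and tends to $d_n$ as $k_r\to\infty$. Hence the $R_e$ are bounded, and the positive map $\Psi_n$ has norm $\|\Psi_n(I)\|=d_n$. This settles the case of $\cE_s$.

For $|s|<s_0$ one has $|(s)_\bk|\ge d(|s|)$, which gives the bound for $A_s^{-1}$. For $0<s<s_0$ we obtain
$$d(s)\sum_ns^n\Phi_n(I)\le\sum_ns^n\Phi_n(A_s)=I.$$
So $\|\Phi_n\|\le s^{-n}/d(s)$ for every such $s$, and $\|\cG_s\|=\|\cG_s(I)\|\le1/d(s)$. By (\ref{twist}) with $|u|=1$, the norm of $\cG_s$ depends only on $|s|$.
\end{proof}

For $0<s<s_0$, that is, for $\lambda>(r-1)a/2$, let $H_s$ be the completion of $P$ in the scalar product $(\cdot,\cdot)_s$. It is the space $H$ with an equivalent norm. Put
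$$\varkappa(s)=\frac{d(-s)}{d(s)}=\prod_{i=1}^r\frac{(-sq^{-(i-1)a};q^2)_\infty}{(sq^{-(i-1)a};q^2)_\infty}.$$

\begin{proposition}\label{symbol}
For $0<s<s_0$ the map $Q_s$ is a bijection of $L_q^\infty$ onto the algebra $L(H_s)$ of all bounded operators in $H_s$, and
$$\|f\|\le\|Q_sf\|_{L(H_s)}\le\varkappa(s)\|f\|.$$
Both bounds are attained.
\end{proposition}

\begin{proof}
The unitary map $A_s^{-1/2}:H_s\to H$ takes $Q_sf$ to $A_s^{-1/2}\cE_s(f)A_s^{-1/2}$, and lemma \ref{bounds} gives the upper bound. The inverse map $X\mapsto\cG_s(A_s^{1/2}XA_s^{1/2})$ is positive and unital, hence has norm $1$. The bounds are attained at $f=I$ and at $f=Y_{-1}$, because $Q_sY_{-1}=Y_{-1}A_{-s}A_s^{-1}$.
\end{proof}

To get lower bounds later on, we need a mean value of radial functions at the Shilov boundary.

\begin{lemma}\label{mean}
There is a state $\ell$ on the algebra ${\cal R}$ of bounded radial functions such that $\ell(Z)=\lim_{k_r\to\infty}Z_\bk$ whenever the limit exists, and
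$$\ell(\cE_s(Z))=d(s)\ell(Z),\qquad Z\in{\cal R},\quad s\in\mathbb C.$$
\end{lemma}

\begin{proof}
Let ${\cal J}\subset{\cal R}$ be the closed ideal of functions with limit zero. If $Z$ is supported in $\{k_r\le N\}$, then $\Psi_n(Z)$ is supported in $\{k_r\le N+n\}$ by lemma \ref{pieri}. So $\Psi_n{\cal J}\subset{\cal J}$. We have seen that $\Psi_n(I)-d_nI\in{\cal J}$. Thus the maps $d_n^{-1}\Psi_n$ induce positive unital maps of ${\cal R}/{\cal J}$, which commute by proposition \ref{antipode}. By the Markov-Kakutani theorem they have a common invariant state.
\end{proof}

\section{Toeplitz-Bergman operators and Berezin transform}

Let $\Gamma$ multiply a vector of weight $\mu$ by $q^{-2(\rho,\mu)}$, and write $\Gamma e=\Gamma_ee$. Up to a constant, the invariant integral is $f\mapsto\tr(f\Gamma)$, see \cite{SV2}. Let $\theta$ be the highest root and $s_1=q^{2(\rho,\theta)}$. Since $(\rho,\theta)\ge(\rho,\gamma_r)$, one has $s_1<s_0$. For $0<s<s_1$, which is the range of the weighted Bergman spaces, (b) gives
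$$c(s)=\tr(Y_s\Gamma)=\prod_\beta(1-sq^{-2(\rho,\beta)})^{-1}<\infty,$$
where $\beta$ runs through the roots of $\mathfrak p^+$.

\begin{lemma}\label{bergman}
For $0<s<s_1$ one has $(\varphi,\psi)_s=c(s)^{-1}\tr(L_\psi^*L_\varphi Y_s\Gamma)$.
\end{lemma}

\begin{proof}
Denote the trace by $[\varphi,\psi]=\sum_es^{|e|}\Gamma_e(\varphi e,\psi e)$. The coefficient of $s^n$ is the form of the partial quantum trace of the morphism $m^*m$ over the second factor $P_n$, so it is $\Uk$-invariant. By (\ref{comm}), $L_\psi^*L_z=L_{\partial\psi}^*+L_zL_{K\psi}^*$. Also $Y_s\Gamma L_z=sq^{-2}L_zY_s\Gamma$. Hence
$$[z\varphi,\psi]=[\varphi,\partial\psi]+sq^{-2}[\varphi z,K\psi]=[\varphi,\partial\psi]+s[(K\varphi)z,\psi].$$
This is (\ref{inv}), and proposition \ref{FK} applies.
\end{proof}

The Toeplitz-Bergman operator $T_sf$ with symbol $f\in L_q^\infty$ and the Berezin transform $B_s$ are defined by
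$$((T_sf)\varphi,\psi)_s=c(s)^{-1}\tr(L_\psi^*fL_\varphi Y_s\Gamma),\qquad B_s=Q_s^{-1}T_s.$$
In the disc these are the maps of \cite[sections 4, 5]{SSV1}.

\begin{proposition}\label{toeplitz}
For $0<s<s_1$ the map $T_s:L_q^\infty\to L(H_s)$ is bijective. The Berezin transform extends to a holomorphic function in the disc $|s|<s_1$ with values in the invertible bounded operators on $L_q^\infty$.
\end{proposition}

\begin{proof}
For radial $Z$ put $\cF_Z(f)=\sum_eZ_e\Gamma_eR_e^*fR_e$. Then $T_sf=c(s)^{-1}A_s\cF_{Y_s}(f)$. By lemma \ref{bergman}, $\cF_{Y_s}(I)=c(s)A_s^{-1}$. Positivity gives $\|\cF_{\Pi_n}\|\le s^{-n}c(s)/d(s)$ for all $0<s<s_1$. By (\ref{tau}), $\tau_\bk\le q^{n^2/r-n(1+(r-1)a)}$ for $|\bk|=n$. So both series
$$\cF_{Y_s}=\sum_ns^n\cF_{\Pi_n},\qquad\cF_{Y_sS}=\sum_n(-s)^n\cF_{\tau\Pi_n}$$
converge absolutely for $|s|<s_1$.

For finite $X$ and finite radial $Z$, (\ref{kraus}) gives $\tr(\cF_Z(f)X\Gamma)=\tr(f(X\diamond Z)\Gamma)$. Hence $\cF_Z\cF_{Z'}=\cF_{Z\diamond Z'}$ for finite radial $Z$, $Z'$, and the two series are inverse to each other. It remains to apply (\ref{Q}) and lemma \ref{bounds}.
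\end{proof}

In particular, the expansion of the Berezin transform in \cite[proposition 5.5]{SSV1} converges in norm.

\section{$*$-Product: the domain of convergence}

For regular $s$ and $f_1,f_2\in L_q^\infty$ the operators $Q_sf_1$, $Q_sf_2$ are bounded in $H$. The $*$-product is the covariant symbol of their product. By (\ref{Q}), it is the distribution
\begin{equation}\label{star}
f_1*_sf_2=Q_s^{-1}(Q_sf_1\cdot Q_sf_2)=\cG_s\left(\cE_s(f_1)A_s^{-1}\cE_s(f_2)\right).
\end{equation}
The map $\cE_s$ is weak$^*$ continuous, being a norm limit of such maps. A matrix element of $\cG_s(X)$ involves finitely many matrix elements of $X$. So every matrix element of $f_1*_sf_2$ is a bounded, separately weak$^*$ continuous bilinear form on $L_q^\infty$.

\begin{proposition}\label{conv}
There are bounded bilinear maps $C_n:L_q^\infty\times L_q^\infty\to L_q^\infty$, with $C_0(f_1,f_2)=f_1f_2$, such that for $|s|<s_0$
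$$f_1*_sf_2=\sum_{n\ge0}s^nC_n(f_1,f_2),\qquad\sum_{n\ge0}|s|^n\|C_n\|<\infty.$$
Each $C_n$ takes pairs of polynomials to polynomials. The norm of the bilinear map $*_s$ is at most $\varkappa(|s|)^2$, with equality for $0\le s<s_0$. The map $Q_s$ is an isomorphism of the algebra $(L_q^\infty,*_s)$ onto $L_q^\infty$, and of $(\Cq,*_s)$ onto $\Cq$.
\end{proposition}

\begin{proof}
By lemma \ref{bounds}, $\cE_s$, $\cG_s$ and $A_s^{-1}=\cE_s(I)^{-1}$ are norm holomorphic for $|s|<s_0$. The expansion and the upper bound follow from (\ref{star}). For $g=Y_{-1}*_sY_{-1}$ one has $\cE_s(g)=A_{-s}^2A_s^{-1}$ by (\ref{twist}). Lemma \ref{mean} gives $\ell(g)=\varkappa(s)^2$, so the bound is attained for $s\ge0$.

For radial $Z$, (\ref{rules}) and proposition \ref{antipode} give
$$(\varphi\psi^*)\diamond Z=\varphi(Z\diamond I)\psi^*=\sum_eZ_e\,\varphi ee^*\psi^*.$$
So $\Phi_n$ and $\Psi_n$ preserve $\Pol$. The Taylor coefficients of $A_s$ are then polynomials, and so are those of $A_s^{-1}$, because $A_0=I$. This proves the statement on $C_n$. It also shows that $\cE_s$, $\cG_s$ preserve $\Cq$ and that $A_s^{\pm1}\in\Cq$. The last statement now follows from (\ref{Q}).
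\end{proof}

\begin{aside}{Example}\label{pole}
Let $0\ne\psi\in P_\bk$. Since $(\cG_s(X)1,1)=(X1,1)$, one has
$$((\psi^**_s\psi)1,1)=\frac{(\psi,\psi)}{(s)_\bk}.$$
Thus every zero of $d$ is a pole for some pair of polynomials. The pole $s_0$ occurs for $\bk=(1,\ldots,1)$.
\end{aside}

This example leaves open whether the product stays bounded at the regular points outside the disc $|s|<s_0$. It does not.

\begin{proposition}\label{fail}
For every regular $s$ with $|s|\ge s_0$ there exist $f_1,f_2\in\Cq$ such that the distribution $f_1*_sf_2$ is not bounded.
\end{proposition}

\begin{proof}
Assume the contrary. The polynomial $\Psi_1(I)$ vanishes on $P_0$ and is at least $1$ on its orthogonal complement. So $\Cq$ contains $f_0$, and hence all finite functions. The uniform boundedness principle, applied to the matrix elements, gives
\begin{equation}\label{M}
\|f_1*_sf_2\|\le M\|f_1\|\,\|f_2\|
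\end{equation}
on $\Cq$. The finite functions of norm at most $1$ are weak$^*$ dense in the unit ball of $L_q^\infty$. So (\ref{M}) holds on $L_q^\infty$. We treat three cases.

\smallskip
{\sl 1. Let $|s|=s_0$.} Write $s=u^2s_0$ with $|u|=1$. Then $u\ne1$, since $s$ is regular. The function $g=Y_{u^{-2}}(Y_u*_sY_u)$ is bounded and radial, and (\ref{twist}) gives $\cE_{s_0}(g)=A_{us_0}^2A_s^{-1}$. By lemma \ref{mean},
$$0=d(s_0)\ell(g)=d(us_0)^2/d(s).$$
This is false, as all zeros of $d$ are positive.

\smallskip
{\sl 2. Let $s_0<|s|\le1$.} Now $Y_s$ is bounded and $Q_sY_s=f_0$. By (\ref{kraus}), $\cE_s(X)f_0=Xf_0$ and $f_0\cE_s(X)=f_0X$. Hence for $\varphi,\psi\in P$
$$((\varphi f_0)*_sY_s)*_s(f_0\psi^*)=\cG_s(\varphi f_0\psi^*)=L_\varphi Y_sL_\psi^*.$$
Take $\varphi=Y_u\psi$ with $u=s/|s|$. The right hand side becomes $Y_uL_\psi Y_{|s|}L_\psi^*$, so (\ref{M}) gives $\|L_\psi Y_{|s|}^{1/2}\|^2\le M^2(\psi,\psi)$. Evaluating on a basis vector $e$, we get
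$$\|R_e\|^2\le M^2|s|^{-|e|}.$$
Since $\dim P_n$ grows polynomially, the radial function $g=\cG_{s_0}(I)=\sum_es_0^{|e|}R_eR_e^*$ is bounded. But then $1=\ell(\cE_{s_0}(g))=d(s_0)\ell(g)=0$.

\smallskip
{\sl 3. Let $|s|>1$.} Let $H'$ be the closed span of the powers $z^n$. The vector $z^n\in P_{(n,0,\ldots,0)}$ spans the subspace of weight $n\gamma_1$, and $(z^n,z^n)=(q^2;q^2)_n$ by (\ref{comm}). Since $\gamma_1$ is a simple root, comparison of weights shows that $R_e^*H'=0$ for $e\notin H'$ and that $H'$ reduces $R_z$. For $|\zeta|<1$ the vector $v_\zeta=\sum_n\zeta^nz^n/(q^2;q^2)_n$ lies in $H'$ and satisfies $R_z^*v_\zeta=\zeta v_\zeta$.

Choose $\zeta$ with $s\zeta^2=1$, and put
$$h(x)=(s\zeta x;q^2)_\infty=\sum_{n\ge0}\frac{q^{n(n-1)}(-s\zeta x)^n}{(q^2;q^2)_n},$$
so that $h(\zeta)=0$. For every bounded $f$, the formula for $\Psi_n$ gives
$$\cE_s(f)v_\zeta=h(R_z)fv_\zeta,\qquad\cE_s(f)^*v_{\bar\zeta}=h(R_z^*)^*f^*v_{\bar\zeta}.$$
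In particular, $(\cE_s(f)v_\zeta,v_{\bar\zeta})=h(\zeta)(fv_\zeta,v_{\bar\zeta})=0$. For $f=f_1*_sf_2$ this reads
$$\left(h(R_z^*)A_s^{-1}h(R_z)f_2v_\zeta,\;f_1^*v_{\bar\zeta}\right)=0.$$
The vectors $f_2v_\zeta$ and $f_1^*v_{\bar\zeta}$ are arbitrary, so $h(R_z^*)A_s^{-1}h(R_z)=0$. On $H'$, modulo compact operators, $R_z$ is the unilateral shift and $A_s$ is the nonzero scalar $(s;q^2)_\infty$. Therefore $h(\bar\xi)h(\xi)=0$ for all $|\xi|=1$. This is impossible for a nonzero entire function.
\end{proof}

\section{$*$-Product: an expansion in q-differential operators}

For radial $Z$ consider the operator
$$W_Z=(I\otimes m)(I\otimes Z\otimes I)(\Delta\otimes I)=\sum_eR_e^*\otimes L_{Ze}$$
in $P\otimes P$. It preserves the total degree, and $W_ZW_{Z'}=W_{Z\diamond Z'}$. In particular, $W_S=W_I^{-1}$. Hence in the algebra of formal series $\prod_nL_q^\infty\otimes P_n$ the element $w=\sum_eR_e^*\otimes e$ has the inverse $\sum_eR_e^*\otimes Se$. Define linear operators $\nabla_e$ on $L_q^\infty$ by
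$$\nabla f=\sum_e\nabla_ef\otimes e=w^{-1}(f\otimes1)w=\sum_{e,e'}(-1)^{|e|}\tau_e\,R_e^*fR_{e'}^*\otimes ee'.$$
Each $\nabla_e$ is a finite sum of two-sided multiplications, so it is bounded and weak$^*$ continuous. One has
$$\nabla(f_1f_2)=\nabla f_1\cdot\nabla f_2,\qquad\nabla\psi^*=\psi^*\otimes1,\quad\psi\in P.$$
Thus the $\nabla_e$ obey the Leibniz rule for Taylor coefficients, and those with $|e|>0$ annihilate the antiholomorphic polynomials. They play the role of holomorphic derivatives of order $|e|$. Define the bidifferential operators
$$\cD_\bk(f_1,f_2)=\sum_{e\in P_\bk}\left(\nabla_e(f_1^*)\right)^*\,\nabla_ef_2.$$
They do not depend on $s$.

\begin{aside}{Example}\label{mobius}
In the disc $R_z=L_z$. Write $x$ for the variable in the second tensor factor. Then $w^{-1}=(xz^*;q^2)_\infty$, and (\ref{comm}) gives $w^{-1}z=(z-x)(q^2xz^*;q^2)_\infty$. So $\nabla$ is the M\"obius substitution
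$$z\mapsto(z-x)(1-xz^*)^{-1},\qquad z^*\mapsto z^*.$$
If $\nabla f=\sum_nf^{[n]}x^n$, then $\cD_n(f_1,f_2)=(q^2;q^2)_n\,((f_1^*)^{[n]})^*f_2^{[n]}$. The $f^{[n]}$ are q-analogues of the Peschl-Minda derivatives, in terms of which the classical $*$-product is written in \cite{HMRS}.
\end{aside}

\begin{lemma}\label{LDU}
For $0<s<s_0$,
$$W_{Y_sS}\,(A_s^{-1}\otimes Y_s)\,W_{Y_sS}^*=W_S^*\,(I\otimes Y_sA_s^{-1})\,W_S.$$
\end{lemma}

\begin{proof}
We compare the inverses of the two sides. For radial $X$, $Z$ put
$$J(X,Z)=(m\otimes m)(X\otimes\sigma\otimes Z)(\Delta\otimes\Delta).$$
By lemma \ref{bialg}, $\Delta m=J(I,I)$. The associativity of $m$ gives
\begin{gather*}
(m\otimes I)(X'\otimes J(X,Z))(\Delta\otimes I)=J(X'\diamond X,Z),\\
(I\otimes m)(J(X,Z)\otimes Z')(I\otimes\Delta)=J(X,Z\diamond Z').
\end{gather*}
The inverse of the left hand side is $W_{Y_s}^*(A_s\otimes Y_{1/s})W_{Y_s}=(m\otimes I)(A_s\otimes G)(\Delta\otimes I)$, where
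$$G=(Y_s\otimes I)\Delta Y_{1/s}m(Y_s\otimes I)=(Y_s\otimes I)J(I,I)(I\otimes Y_{1/s})=J(Y_s,Y_{1/s}).$$
The last step uses $(Y_s\otimes I)\sigma=\sigma(I\otimes Y_s)$. So this inverse is $J(A_s\diamond Y_s,Y_{1/s})=J(I,Y_{1/s})$.

Let $Z=Y_{1/s}A_s$. The inverse of the right hand side is
$$W_I(I\otimes Z)W_I^*=(I\otimes m)(\Delta m\otimes Z)(I\otimes\Delta)=J(I,I\diamond Z).$$
By (\ref{rules}) and proposition \ref{antipode}, $Z=Y_{1/s}\diamond S=S\diamond Y_{1/s}$. Hence $I\diamond Z=Y_{1/s}$.
\end{proof}

\begin{proposition}\label{finite}
For $0<s<s_0$ and finite functions $f_1$, $f_2$ one has, in the space of distributions,
$$f_1*_sf_2=\sum_\bk\frac{s^{|\bk|}}{(s)_\bk}\cD_\bk(f_1,f_2).$$
\end{proposition}

\begin{proof}
Let $\varphi,\psi\in P$. The vectors $x_1=(f_1^*\otimes I)\Delta\psi$ and $x_2=(f_2\otimes I)\Delta\varphi$ lie in the algebraic tensor product $P\otimes P$, so all sums below are finite. The coassociativity of $\Delta$ gives
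$$(\cE_s(f)\otimes I)\Delta=W_{Y_sS}^*(f\otimes I)\Delta.$$
Also $\cE_s(f_1)^*=\cE_s(f_1^*)$. By (\ref{star}) and lemma \ref{LDU},
$$((f_1*_sf_2)\varphi,\psi)=\left((A_s^{-1}\otimes Y_s)W_{Y_sS}^*x_2,W_{Y_sS}^*x_1\right)=\left((I\otimes Y_sA_s^{-1})W_Sx_2,W_Sx_1\right).$$
It remains to substitute $W_S(f\otimes I)\Delta\varphi=\sum_e(\nabla_ef)\varphi\otimes e$ and to use proposition \ref{FK}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\mathbb D$ be an irreducible bounded symmetric domain, $0<q<1$, and $s_0=q^{(r-1)a}$.
\begin{enumerate}
\item If $|s|<s_0$, then for all $f_1,f_2\in L_q^\infty$
\begin{equation}\label{series}
f_1*_sf_2=\sum_\bk\frac{s^{|\bk|}}{\prod_{i=1}^r(sq^{-(i-1)a};q^2)_{k_i}}\,\cD_\bk(f_1,f_2).
\end{equation}
This series and the power series $\sum s^nC_n(f_1,f_2)$ converge absolutely in the operator norm, uniformly for $\|f_1\|,\|f_2\|\le1$ and locally uniformly in $s$. Both $L_q^\infty$ and $\Cq$ are associative algebras under $*_s$, and
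$$\|f_1*_sf_2\|\le\varkappa(|s|)^2\,\|f_1\|\,\|f_2\|.$$
For $0\le s<s_0$ the constant is the best possible.
\item If $|s|\ge s_0$, then either $s$ is a pole of a matrix element of the product of two polynomials, or there are two continuous functions whose product is not bounded. For a suitable pair of polynomials the power series has radius of convergence exactly $s_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $0<u<s_0$, and apply proposition \ref{finite} with $s=u$ to the pair $f^*$, $f$. All terms of the series are positive operators, and $0<(u)_\bk\le1$. So proposition \ref{conv} gives $u^{|\bk|}\|\cD_\bk(f^*,f)\|\le\varkappa(u)^2\|f\|^2$. By the Cauchy-Schwarz inequality,
$$\|\cD_\bk(f_1,f_2)\|\le\varkappa(u)^2u^{-|\bk|}\|f_1\|\,\|f_2\|$$
for finite functions. By separate weak$^*$ continuity this holds for all bounded functions.

The number of partitions with $|\bk|=n$ grows polynomially, and $|(s)_\bk|\ge d(|s|)$. Hence the series (\ref{series}) converges as stated. Its sum is holomorphic in $s$ and separately weak$^*$ continuous in $f_1$, $f_2$. The matrix elements of $f_1*_sf_2$ have the same properties. The two sides agree for finite functions and $0<s<s_0$, so they agree in general.

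The rest of the first statement is proposition \ref{conv}. The second statement follows from example \ref{pole} and proposition \ref{fail}.
\end{proof}

Return to the disc, where $s_0=1$ and $s=q^2t$. Let $p_j$ and $\widetilde\Box$ be the polynomials and the operator of \cite[theorem 8.4]{SSV1}, and put $p_{-1}=0$. Write $M_j(f_1,f_2)$ for the product of the tensor factors of $p_j(\widetilde\Box)(f_1\otimes f_2)$.

\begin{corollary}
In the quantum disc the maps $M_j$ extend to bounded, separately weak$^*$ continuous bilinear maps on $L_q^\infty$. For all bounded $f_1$, $f_2$ and all $\alpha>0$ the series
$$(1-q^{4\alpha})\sum_{j\ge0}q^{4\alpha j}M_j(f_1,f_2)$$
of \cite[theorem 8.4]{SSV1} converges in norm to
$$f_1*_sf_2=\sum_{n\ge0}s^n\frac{(q^2;q^2)_n}{(s;q^2)_n}\,((f_1^*)^{[n]})^*f_2^{[n]},\qquad s=q^{4\alpha+2}.$$
Arranged in powers of $t=q^{4\alpha}$, it converges for $|t|<q^{-2}$, and this radius cannot be increased.
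\end{corollary}

\begin{proof}
For polynomials the formal series $\sum s^nC_n(f_1,f_2)$ has polynomial coefficients and satisfies $Q(f_1*f_2)=Qf_1\cdot Qf_2$. By the uniqueness in \cite[lemma 7.1, proposition 7.3]{SSV1} it is the formal product of that work. So $M_n-M_{n-1}=q^{2n}C_n$, and $M_j=\sum_{n\le j}q^{2n}C_n$ is the required extension. These maps are bounded uniformly in $j$, since $q^2<s_0$. Now apply theorem \ref{main} and example \ref{mobius}.
\end{proof}

\begin{aside}{Remark}
For the disc, the $C^*$-algebras generated by $\widehat z$ were studied by Klimek and Lesniewski \cite{KL}. Equivariant $*$-products of regular functions on quantum homogeneous spaces are constructed by algebraic methods in \cite{KST}. In the classical disc the $*$-product is known to converge on certain Fr\'echet algebras of real analytic functions \cite{BW,KRSW,HMRS}. Proposition \ref{symbol} is false for $q=1$, because a classical covariant symbol is always real analytic. Accordingly, $\varkappa(q^{2\lambda})\to\infty$ as $q\to1$ with $\lambda$ fixed.
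\end{aside}

\end{document}
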